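# On the Private Estimation of Transport Maps between Bounded Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal rates for transport maps are usually obtained by assuming that the unknown map is Lipschitz or smoother. We make no assumption on the map. We only ask that both densities on $[0,1]^d$, $d\ge2$, take values in $[1/M,M]$, which is the setting of Caffarelli's regularity theory. We show that the difficulty of the problem depends on $M$ through the exponent of the rate. For $M$ close to $1$, the minimax squared $L^2$ risk is $n^{-2/d}$ up to logarithms, as for bi-Lipschitz maps. For large $M$ this rate is unattainable, even when the source is known, and the exponent tends to $1/d$ as $M\to\infty$. The cost of privacy has no such transition. For every $M$, our $\epsilon$-differentially private estimator pays an additive term $(n\epsilon)^{-2/d}$ up to logarithms, and a matching lower bound shows that this term is necessary.

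## 1. Introduction

Let $P$ and $Q$ be probability measures on $\Omega=[0,1]^d$, with densities $p$ and $q$. The Monge problem asks for
$$T_0\in\operatorname{argmin}\Big\{\int|T(x)-x|^2\,dP(x)\ :\ T_\#P=Q\Big\}.$$
By Brenier's theorem, its solution is the gradient of a convex function, called the potential. In statistical applications, $T_0$ has to be recovered from independent samples
$$X_1,\dots,X_n\overset{\text{i.i.d.}}{\sim}P\qquad\text{and}\qquad Y_1,\dots,Y_n\overset{\text{i.i.d.}}{\sim}Q.$$
When these samples describe individuals, one also wants the estimator to be differentially private (Dwork et al., 2006).

The usual minimax theory, private or not, rests on a hypothesis about the solution: $T_0$ must be Lipschitz or smoother. For bi-Lipschitz maps, the squared $L^2$ risk is of order $n^{-2/d}$, with a logarithm when $d=2$ (Manole et al., 2024). Such a hypothesis is hard to read off the distributions. The classical hypothesis on the distributions themselves is that of Caffarelli (1992): both densities are bounded away from zero and infinity on a convex domain. It makes $T_0$ Hölder continuous and Sobolev, but not Lipschitz (Wang, 1995).

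This article asks whether the Lipschitz assumption is only a convenience. We prove that it can be dropped when the densities are nearly constant, and that otherwise dropping it can cost almost a square root of the rate. In neither case does it change the order of the privacy term.

### 1.1. Contributions

- **A Transition in the Non-Private Rate.** With densities in $[1/M,M]$, the minimax risk is $n^{-2/d}$ up to logarithms when $M$ is below a dimensional constant. For every $M$ it is at least of order $n^{-(1+C_d/\log M)/d}$, and at most of order $n^{-\theta/d}$ for some $\theta>1$ (Sections 4 and 5).
- **A Private Estimator with Optimal Privacy Term.** Section 3 gives an $\epsilon$-DP estimator that adds only $(n\epsilon)^{-2/d}$, up to logarithms, for every $M$. This determines the private minimax rate for all $\epsilon$ when $M$ is close to $1$, and for all $M$ when $\epsilon\le n^{-1/2}$.
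- **Stability without Continuity.** For $M$ close to $1$, the map is a Lipschitz function of the marginals, from $W_\infty$ to $L^2$. For large $M$, the best Hölder exponent lies in $(1/2,\,1/2+C_d/\log M]$ (Proposition 2.3 and Remark 5.2).

### 1.2. Related Work

**Estimation and Stability of Transport Maps.** Hütter and Rigollet (2021) found the minimax rate for smooth maps, and Manole et al. (2024) analyzed plug-in estimators. Stability for arbitrary targets was studied by Delalande and Mérigot (2023), and the sharp $W_2$ exponent for a uniform source is $1/3$ (OpenAI, 2026). Closest to our setting, Caja-Lopez et al. (2026) prove Lipschitz stability of the map in $W_2$ for Hölder densities on uniformly convex domains. For densities that are only bounded, they control the potentials by the $L^2$ distance between the densities. González-Sanz et al. (2026) show that, for smooth data, potentials are estimated faster than maps. This fails in our class (Remark 5.3).

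**Differential Privacy and Optimal Transport.** Lalanne et al. (2025) introduced the private problem for smooth maps, with non-matching bounds. Lalanne et al. (2026) obtained the optimal privacy term $(n\epsilon)^{-2(s+1)/(s+d)}$ for $s$-Hölder densities and bi-Lipschitz maps. We keep the class of admissible source distributions of the first paper, impose it on both marginals, and drop every other assumption.

**Borrowed Techniques.** The envelope of likelihoods in Section 3.1 follows Fitzsimons (2026), and is related to the extension lemma of Borgs et al. (2018). We also use the Prékopa–Leindler argument of Bobkov and Ledoux (2000), truncations as in Boccardo and Gallouët (1989), higher integrability as in Meyers (1963), and moment matching as in Lepski et al. (1999). The steep maps of Section 5 are inspired by the examples of Wang (1995).

### 1.3. Notation

Constants may depend on $d$ and $M$, and $C_d$ depends on $d$ only. Throughout, $d\ge2$, $n\ge2$ and $1/n\le\epsilon\le1$. Norms are taken on $\Omega$ unless stated otherwise. We write $\langle u\rangle_S$ for the Lebesgue average of $u$ on $S$, and $\mathfrak M$ for the Hardy–Littlewood maximal operator. A function on $\mathbb R^d$ is *symmetric* if it is invariant under the reflections in the faces of $\Omega$. Symmetric functions are $2\mathbb Z^d$-periodic.

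For a convex $C^1$ function $f$, we denote its conjugate by $f^*$ and set
$$D_f(x'|x)=f(x')-f(x)-\nabla f(x)\cdot(x'-x),\qquad S_f(x,t)=\{x':D_f(x'|x)<t\}.$$
The convex sets $S_f(x,t)$ are the *sections* of $f$.

## 2. Transport Maps between Bounded Densities

### 2.1. Admissible Distributions and Regularity

**Definition 2.1 (Admissible distributions).** For $M>1$, $\mathcal M_M$ is the set of probability densities on $\Omega$ with values in $[1/M,M]$. For $z=(p,q)\in\mathcal M_M^2$, $f_z$ is the potential from $p$ to $q$ with $\int_\Omega f_z=0$, and $T_z=\nabla f_z$. We set $\|z-z'\|=\|p-p'\|_1+\|q-q'\|_1$.

The minimax risk is
$$\mathcal R_M(n)=\inf_{\hat T}\sup_{z\in\mathcal M_M^2}\mathbb E\int|\hat T-T_z|^2\,dP.$$
We write $\mathcal R_M(n,\epsilon)$ when the infimum is restricted to $\epsilon$-DP estimators. We rely on the following known results.

**Theorem 2.2 (Caffarelli's theory).** *Let $z\in\mathcal M_M^2$ and $f=f_z$.*

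1. *$f$ extends to a strictly convex $C^1$ function on $\mathbb R^d$ such that $f-|\cdot|^2/2$ is symmetric. Its gradient is a homeomorphism of $\mathbb R^d$ preserving $\Omega$, and $M^{-2}\le\det\nabla^2f\le M^2$ in the Alexandrov sense.*
2. *We have $|S_f(x,t)|\asymp t^{d/2}$. If $x'\in S_f(x,t)$, then $S_f(x,t)\subset S_f(x',Ct)$. For each $\lambda\in(0,1)$ there is $\eta>0$ such that $x\pm(x'-x)/\lambda\in S_f(x,t)$ whenever $x'\in S_f(x,\eta t)$.*
3. *There is $\gamma>1$ such that $f\in W^{2,\gamma}_{\rm loc}$ and $\|\nabla^2f\|_\gamma\lesssim1$. Any finite $\gamma$ is allowed if $M$ is close enough to $1$, depending on $\gamma$ and $d$. The bound then holds on every normalized section, with a constant depending only on $\gamma$ and $d$.*

To *normalize* $S_f(x,t)$ is to subtract the tangent plane, divide by $t$, and compose with an affine map of determinant $t^{d/2}$ that makes the section comparable to the unit ball.

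Item 1 is the periodic theorem of Cordero-Erausquin (1999), applied to the symmetric extensions of $p$ and $q$. Uniqueness gives the symmetry, and monotonicity then keeps $\Omega$ invariant. For item 2, see Chapter 3 of Gutiérrez (2016). Item 3 is due to De Philippis, Figalli and Savin (2013), Schmidt (2013) and Caffarelli (1990).

### 2.2. Stability

**Proposition 2.3.** *Let $z,z'\in\mathcal M_M^2$ and $h=W_\infty(p,p')\vee W_\infty(q,q')$. There is $\theta\in(1,2]$, depending only on $d$ and $M$, such that*
$$\|T_z-T_{z'}\|_2^2\lesssim h^{\theta}.$$
*There is $M_0=M_0(d)>1$ such that one can take $\theta=2$ when $M\le M_0$.*

*Proof.* See Appendix B.1. ∎

### 2.3. Towards a Private Estimator

Let $M'=M_0$ if $M<M_0$, and $M'=2M$ otherwise. Let $\theta_M$ be the exponent of Proposition 2.3 for $M'$, and let $\mathcal F=\{f_z:z\in\mathcal M_{M'}^2\}$. We denote by $\hat z=(\hat p,\hat q)$ the pair of histograms on a regular grid of $\Omega$ whose bins have volume of order $C\log n/n$, with $C$ large.

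**Lemma 2.4.** *Let $z\in\mathcal M_M^2$. With probability at least $1-C/n$, we have $\hat z\in\mathcal M_{M'}^2$ and, for all $f\in\mathcal F$,*
$$\|\nabla f-T_z\|_2^2\lesssim n^{-\theta_M/d}(\log n)^{3/2}+\|f-f_{\hat z}\|_\infty.$$

*Proof.* See Appendix B.2. ∎

It remains to release $f_{\hat z}$ privately in supremum norm. Perturbing coarser histograms would not suffice, since Proposition 2.3 only turns a grid of mesh $(n\epsilon)^{-1/d}$ into an error $(n\epsilon)^{-\theta_M/d}$. We instead perturb coordinates adapted to the sections of the potential, and we learn these sections along the way.

## 3. Private Estimator

### 3.1. Differential Privacy

**Definition 3.1.** A randomized mechanism is $\epsilon$-DP if replacing one of the $2n$ data points multiplies the probability of any event by at most $e^\epsilon$.

Such a replacement moves $\hat z$ by at most $2/n$. Our building block handles statistics that satisfy an inequality weaker than a bound on the $\ell^1$ sensitivity.

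**Lemma 3.2 (Gaussian envelope).** *Let $\mathcal G$ be a nonempty set of pairs of densities, and let $v:\mathcal G\to\mathbb R^N$ have a range of $\ell^\infty$ diameter at most $\Delta$. Let $L\ge\log(5N)$ and $\tau=\Delta/L^2$. Suppose that, for all $z,z'\in\mathcal G$,*
$$\|v(z)-v(z')\|_2^2\le\kappa\,a\,\|z-z'\|\qquad\text{whenever}\qquad a\ge\|v(z)-v(z')\|_\infty\vee\frac{\tau}{N}.\tag{1}$$
*Draw $y\in\mathbb R^N$ with density proportional to*
$$\sup_{z\in\mathcal G}\ \exp\Big(-\frac{n\epsilon}4\|z-\hat z\|-\frac{\|y-v(z)\|_2^2}{2\tau^2}\Big).$$
*This mechanism is $\epsilon$-DP. If $\hat z\in\mathcal G$ and $n\epsilon\ge C\kappa L^4/\Delta$, then $\|y-v(\hat z)\|_\infty\le3\Delta L^{-3/2}$ with probability at least $1-Ce^{-L}$.*

*Proof.* See Appendix C.1. ∎

### 3.2. Coordinates Adapted to a Potential

Fix $\bar f\in\mathcal F$ and $\delta\in[1/n,d]$, and write $S=S_{\bar f}$. Let $t_j=2^j\eta\delta$, where $\eta$ is a small constant. Let $J$ be the first index with $t_J\ge t_*$, where $t_*$ is a constant so large that $S(x,t_*)\supset\Omega$ for every $x\in\Omega$.

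For each $j<J$, choose a maximal family of disjoint sections $S(x,t_j)$ with $x\in\Omega$. We call them the *cells* of level $j$. The *parent* $B^\uparrow$ of a cell $B=S(x,t_j)$ is a cell of level $j+1$ that meets $S(x,t_{j+1})$, or $\Omega$ if $j=J-1$. There are $N\lesssim\delta^{-d/2}$ cells, and we define
$$v(f)=\big(\langle f\rangle_B-\langle f\rangle_{B^\uparrow}\big)_B\in\mathbb R^N.$$
From now on, $L=C_0\log n$, with $C_0$ so large that $L\ge J\vee\log(5N)\vee112^2$.

**Lemma 3.3.** *Let $\mathcal G=\{z\in\mathcal M_{M'}^2:\|f_z-\bar f\|_\infty\le\delta\}$.*

1. *If $z,z'\in\mathcal G$ and $\|v(f_z)-v(f_{z'})\|_\infty\le\delta/(4L)$, then $\|f_z-f_{z'}\|_\infty\le\delta/2$.*
2. *The map $z\mapsto v(f_z)$ satisfies the hypotheses of Lemma 3.2 with $\Delta=4\delta$ and $\kappa=CL^3\delta^{1-d/2}$.*

*Proof.* See Appendix C.2. ∎

### 3.3. The Refinement Estimator

Let $\delta_*=(C_1L^8/(n\epsilon))^{2/d}$, with $C_1$ large. Start from $\bar f=|\cdot|^2/2-d/6$ and $\delta=d$. While $\delta\ge\delta_*$, repeat the following round.

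1. Build $\mathcal G$ and $v$ from $(\bar f,\delta)$, and draw $y$ as in Lemma 3.2 with budget $\epsilon/L$.
2. Choose $z\in\mathcal G$ that minimizes $\|v(f_z)-y\|_\infty$ up to $4\delta L^{-3/2}$. For measurability, take it in a fixed countable subset whose potentials are dense.
3. Replace $(\bar f,\delta)$ by $(f_z,\delta/2)$.

We denote the final potential by $\hat f_{\rm priv}$, and set $\hat T_{\rm priv}=\nabla\hat f_{\rm priv}$.

**Theorem 3.4 (Privacy).** *The pair $(\hat f_{\rm priv},\hat T_{\rm priv})$ is $\epsilon$-DP.*

*Proof.* There are at most $L$ rounds. Each one is $\epsilon/L$-DP on every dataset, by Lemma 3.2. Adaptive composition and post-processing conclude. ∎

## 4. Statistical Upper Bound

**Theorem 4.1 (Upper Bound).** *For every $M>1$ and $z\in\mathcal M_M^2$,*
$$\mathbb E\int|\hat T_{\rm priv}-T_z|^2\,dP\lesssim n^{-\theta_M/d}(\log n)^{3/2}+\Big(\frac{\log^8n}{n\epsilon}\Big)^{2/d},$$
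*where $\theta_M\in(1,2]$, and $\theta_M=2$ if $M<M_0(d)$.*

*Proof.* Condition on data for which the conclusion of Lemma 2.4 holds. Initially, $\|f_{\hat z}-\bar f\|_\infty\le d$.

Suppose that $\hat z\in\mathcal G$ at the start of a round. Since $\delta\ge\delta_*$, we have $n\epsilon/L\ge C\kappa L^4/\Delta$. By Lemma 3.2, with probability at least $1-Ce^{-L}$ the selected pair satisfies
$$\|v(f_z)-v(f_{\hat z})\|_\infty\le28\,\delta L^{-3/2}\le\delta/(4L).$$
By Lemma 3.3, $\hat z$ then belongs to the set $\mathcal G$ of the next round. Hence $\|\hat f_{\rm priv}-f_{\hat z}\|_\infty\le\delta_*$ with probability at least $1-C/n$. We conclude with Lemma 2.4, since the loss is at most $d$ and $1/n\le n^{-\theta_M/d}$. ∎

## 5. Lower Bound

**Theorem 5.1 (Lower Bound).** *Let $\bar\theta_M=2\wedge(1+C_d/\log M)$. For every $M>1$,*
$$\mathcal R_M(n)\gtrsim n^{-\bar\theta_M/d}\qquad\text{and}\qquad\mathcal R_M(n,\epsilon)\gtrsim n^{-\bar\theta_M/d}\vee(n\epsilon)^{-2/d}.$$
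*Both bounds hold even if the source density is given to the statistician.*

*Proof.* See Appendix D. ∎

The proof combines two effects. First, oscillations of $p$ and $q$ at a scale $h$ slightly below $n^{-1/d}$ cannot be detected. Their interaction nevertheless displaces the map by order $h$ in a distant region where both densities are constant. Second, in that region we modify the target so that the map becomes very steep on thin boxes. This turns the displacement into a squared error close to $h$, instead of $h^2$.

Together, Theorems 4.1 and 5.1 have three consequences, up to logarithms.

- If $M<M_0$ or $\epsilon\le n^{-1/2}$, then $\mathcal R_M(n,\epsilon)$ is of order $(n\epsilon)^{-2/d}$.
- For large $M$, $\mathcal R_M(n)$ lies between $n^{-(1+C_d/\log M)/d}$ and $n^{-1/d}$.
- The privacy term is below the non-private minimax risk as soon as $\epsilon\ge n^{-1/2+C_d/\log M}$. For bi-Lipschitz maps, it dominates whenever $\epsilon\to0$.

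**Remark 5.2.** For large $M$ and all small $h$, the proof gives $p,q,q'\in\mathcal M_M$ with $W_\infty(q,q')\le2h$ and $\|T_{(p,q)}-T_{(p,q')}\|_2^2\gtrsim h^{1+C_d/\log M}$. Lipschitz stability therefore fails in Caffarelli's class, for $W_\infty$ and hence for $W_2$.

**Remark 5.3.** Appendix D.2 shows that, for $M\ge2$, a fixed smooth linear functional of the potential cannot be estimated with error $n^{-\beta}$ for any $\beta>1/d$.

## 6. Conclusion

Two-sided bounds on the densities preserve the cost of privacy of bi-Lipschitz transport maps, but in general they do not preserve the cost of sampling.

Several questions remain open. For a fixed $M\ge M_0$, our exponents $\theta_M$ and $\bar\theta_M$ need not coincide, although both tend to $1$ as $M\to\infty$. The envelope mechanism is not computationally efficient as stated. Finally, we used reflections of the cube, and general convex domains would require boundary versions of Theorem 2.2.

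## A. Technical Tools

For a superlinear convex $C^1$ function $f$ on $\mathbb R^d$, define
$$F_f(x,y)=f(x)+f^*(y)-x\cdot y,\qquad\Theta_f(x)=\sup_{x'\ne x}\frac{2D_f(x'|x)}{|x'-x|^2}.$$
Note that $F_f(x,\nabla f(x'))=D_f(x|x')$.

**Lemma A.1.** *We have $|y-\nabla f(x)|^2\le2\Theta_f(x)F_f(x,y)$. Moreover, for every $z=(p,q)$ and every coupling $(X,Y)$ of $p$ and $q$,*
$$\int F_f(x,T_z(x))\,p(x)\,dx\le\mathbb E\,F_f(X,Y).$$

*Proof.* For the first claim, take conjugates in the quadratic upper bound on $f$ at $x$. The second holds because $T_z$ maximizes $\mathbb E\,X\cdot Y$ among couplings. ∎

In the next two lemmas, $f=f_z$. For a continuous symmetric function $u$, we set
$$\mathcal E[u](x)=\sup_{x'\in\mathbb R^d}\{u(x)-u(x')-D_f(x'|x)\}.$$
This function is nonnegative and symmetric.

**Lemma A.2 (Energy of truncations).** *Let $w=f_{z'}-f_z$, and let $G$ be nondecreasing and $1$-Lipschitz with $|G|\le\lambda$. Then $\int_\Omega\mathcal E[G\circ w]\,p\le\lambda\|z-z'\|$.*

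*Proof.* Let $w^\dagger=f_z^*-f_{z'}^*$. Expanding the definitions gives
$$\inf_{x'}\{w(x')+D_f(x'|x)\}=w^\dagger(T_z(x)).$$
Since $G(s)+D\ge G(s+D)$ for $D\ge0$, it follows that $\mathcal E[G\circ w]\le G(w)-G(w^\dagger\circ T_z)$. Thus
$$\int\mathcal E[G\circ w]\,p\le\int G(w)\,p-\int G(w^\dagger)\,q.$$
By Young's inequality, $w^\dagger\circ T_{z'}\ge w$, so $0\le\int G(w^\dagger)\,q'-\int G(w)\,p'$. Adding the two inequalities concludes. ∎

**Lemma A.3 (Local Poincaré inequality).** *Let $S$ be a bounded open convex set and $\ell$ an affine function. If $u$ and $f-\ell$ have oscillation at most $At$ on $S$, then*
$$\big\langle|u-\langle u\rangle_S|^2\big\rangle_S\le C_A\,t\,\langle\mathcal E[u]\rangle_S.$$

*Proof.* Let $V=(f-\ell)/t$ and $g=u/t$, and let $\mu$ be the probability measure on $S$ proportional to $e^{-V}$. For $\lambda\in(0,1)$, set
$$g_\lambda(x)=\inf_{x'\in S}\Big\{g(x')+\frac{(1-\lambda)V(x)+\lambda V(x')-V((1-\lambda)x+\lambda x')}{\lambda}\Big\}.$$
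Then
$$e^{-V((1-\lambda)x+\lambda x')}\ge\big(e^{-V+\lambda g_\lambda/(1-\lambda)}(x)\big)^{1-\lambda}\big(e^{-V-g}(x')\big)^\lambda.$$
The Prékopa–Leindler and Jensen inequalities give $\log\int e^{-g}d\mu\le-\int g_\lambda\,d\mu$. As $\lambda\to0$, the fraction converges uniformly to $D_V(x'|x)$. Hence
$$\log\int e^{-(g-\int g\,d\mu)}\,d\mu\le\frac1t\int\mathcal E[u]\,d\mu.$$
Since $g$ has oscillation at most $A$, the left side is at least $c_A\operatorname{Var}_\mu(g)$. Finally, $\mu$ is comparable to the uniform measure on $S$. ∎

## B. Proofs of Section 2

### B.1. Proof of Proposition 2.3

**General $M$.** Let $f=f_z$ and $r=|x'-x|$. Since $D_f(\cdot|x)$ is convex and nonnegative,
$$D_f(x'|x)\le2^d\big(\langle f\rangle_{B(x,2r)}-f(x)\big)\lesssim r^2\,\mathfrak M(\Delta f)(x).$$
Theorem 2.2 and periodicity give $\|\Theta_f\|_\gamma\lesssim1$. The same holds for $f^*$, which is a potential from $q$ to $p$.

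Let $X\sim p$ and $Y=T_z(X)$. Couple them with $X'\sim p'$ and $Y'\sim q'$ so that $|X'-X|\le h$ and $|Y'-Y|\le h$. Then
$$F_f(X',Y')=D_f(X'|X)+D_{f^*}(Y'|Y)-(X'-X)\cdot(Y'-Y),$$
whose expectation is $O(h^2)$. We apply Lemma A.1 on $\{\Theta_f\le K\}$ and Markov's inequality on its complement, and obtain
$$\|T_{z'}-T_z\|_2^2\lesssim Kh^2+K^{-\gamma}.$$
Optimizing over $K$ gives $\theta=2\gamma/(\gamma+1)>1$.

**$M$ close to $1$.** We extend the densities symmetrically. For periodic $\zeta$, the standard bound
$$|\zeta(x)-\zeta(x')|\lesssim|x-x'|\big(\mathfrak M|\nabla\zeta|(x)+\mathfrak M|\nabla\zeta|(x')\big)$$
gives $|\int\zeta(p'-p)|\lesssim h\|\nabla\zeta\|_{6/5}$, with integrals over a period. By duality, $p'-p=\operatorname{div}V$ for a periodic field with $\|V\|_6\lesssim h$. Likewise $q'-q=\operatorname{div}\tilde V$ with $\|\tilde V\|_6\lesssim h$. Transport maps are stable under weak convergence of the marginals, so by mollification we may assume that all these objects are smooth.

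Interpolate linearly between $z$ and $z'$. By Schauder estimates and the implicit function theorem, the potential is smooth in space and in the interpolation parameter. Fix a value of that parameter. Write $p,q,f,T$ for the corresponding objects, $u$ for the derivative of the potential in the parameter, and $A=(\nabla^2f)^{-1}$. It suffices to prove $\|\nabla u\|_2\lesssim h$.

Differentiating the push-forward relation gives
$$\operatorname{div}(pA\nabla u)=\operatorname{div}W,\qquad W=V-(\det\nabla^2f)\,A\,(\tilde V\circ T).$$
Let $g=|A^{1/2}\nabla u|$ and $k=|A^{-1/2}W|$. We have $|A|\lesssim|\nabla^2f|^{d-1}$. For $M$ close to $1$, Theorem 2.2 and Hölder's inequality thus give $\|k\|_3\lesssim h$. Testing the equation with $u$ over a period gives $\|g\|_2\lesssim\|k\|_2\lesssim h$.

Next, consider $S=S_f(x,t)$ and $S'=S_f(x,2t)$, and normalize. The equation keeps its form, and $g$ and $k$ are multiplied by the same constant. For $M\le M_1(d)$, the norms $\|A\|_{L^d(S')}$ and $\|\nabla^2f\|_{L^{2d}(S')}$ are bounded by $C_d$. The cutoff $\chi=(2-D_f(\cdot|x))_+\wedge1$ has a bounded gradient. Testing with $\chi^2(u-\langle u\rangle_{S'})$ yields
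$$\int_Sg^2\lesssim\int_{S'}|A|\,|u-\langle u\rangle_{S'}|^2+\int_{S'}k^2.$$
Let $1/s=1/2+1/(4d)$. By the Hölder and Sobolev inequalities, the first term on the right is at most a constant times
$$\|u-\langle u\rangle_{S'}\|_{L^{2d/(d-1)}(S')}^2\lesssim\|\nabla u\|_{L^{2d/(d+1)}(S')}^2\lesssim\|g\|_{L^s(S')}^2,$$
where we used $|\nabla u|\le|\nabla^2f|^{1/2}g$. Every section therefore satisfies
$$\langle g^2\rangle_S\le C_d\langle g^s\rangle_{S'}^{2/s}+C_d\langle k^2\rangle_{S'},\qquad s<2.$$

By Theorem 2.2 and Macías and Segovia (1979), sections are comparable to the balls of a metric for which Lebesgue measure is doubling. Gehring's lemma holds in such spaces (Zatorska-Goldstein, 2005). It states that the last inequality implies a bound on the $L^{2+\sigma}$ average of $g$ on a ball, by the $L^2$ average of $g$ and the $L^{2+\sigma}$ average of $k$ on a larger ball. Here $\sigma\in(0,1]$ depends only on the constants involved, hence only on $d$. By periodicity, $\|g\|_{2+\sigma}\lesssim h$.

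Finally, choose $M_0\le M_1$ such that $\gamma=(2+\sigma)/\sigma$ is allowed in Theorem 2.2. Then $\|\nabla u\|_2\le\|\nabla^2f\|_\gamma^{1/2}\|g\|_{2+\sigma}\lesssim h$. ∎

### B.2. Proof of Lemma 2.4

Chernoff's bound and a union bound over the bins give $\hat z\in\mathcal M_{M'}^2$ with the required probability.

García Trillos and Slepčev (2015) show that, for a density in $\mathcal M_M$, the empirical measure is within $W_\infty$ distance $Cn^{-1/d}(\log n)^{3/4}$ of the true one with probability $1-O(1/n)$. The same bound then holds for the histograms. Proposition 2.3 controls $\|T_{\hat z}-T_z\|_2^2$.

For $w=f-f_{\hat z}$, we integrate by parts as in Chazal et al. (2010). Symmetry removes the boundary terms, so
$$\|\nabla w\|_2^2=-\int_\Omega w\,\Delta w\le\|w\|_\infty\int_\Omega(\Delta f+\Delta f_{\hat z})=2d\,\|w\|_\infty.\qquad∎$$

## C. Proofs of Section 3

### C.1. Proof of Lemma 3.2

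The unnormalized density is positive, lower semicontinuous and integrable. Between neighboring datasets it changes by a factor at most $e^{\epsilon/2}$. This proves privacy.

For accuracy, assume $v(\hat z)=0$ and write $y=\tau g$. With respect to the standard Gaussian law, $g$ has density $H/\mathbb EH$, where
$$H(g)=\sup_{z\in\mathcal G}\exp\Big(-\frac{n\epsilon}4\|z-\hat z\|+\frac{g\cdot v(z)}\tau-\frac{\|v(z)\|_2^2}{2\tau^2}\Big)\ge1.$$
Under the Gaussian law, $\|g\|_\infty>3\sqrt L$ has probability at most $e^{-3L}$. By Cauchy–Schwarz, it suffices to prove $\mathbb EH^2\le C$.

For $k\ge0$, let
$$V_k=\{v(z):n\epsilon\|z-\hat z\|\le2^k\},\qquad Z_k=\sup_{u\in V_k}\frac{g\cdot u}\tau,\qquad\Lambda=\frac{2^{k+1}\kappa}{n\epsilon}.$$
Then $H^2\le\sum_k\exp(1-2^{k-2}+2Z_k)$.

**Chaining.** Let $a_i=2^{-i}\Delta$, and let $I\lesssim L$ be the first index with $a_I\le\tau/N$. We build nested partitions of $V_k$ whose classes at step $i$ have $\ell^\infty$ diameter at most $a_i$. Step $0$ has a single class, with representative $0$.

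Take a class at step $i<I$, and subtract its representative from its members. By (1), each difference has squared $\ell^2$ norm at most $\Lambda a_i$. Round its coordinates to the nearest multiple of $a_i/2$. At most $16\Lambda/a_i$ of them are nonzero, and each takes one of four values. We split the class according to the rounded vector, which gives classes of diameter at most $a_{i+1}$.

The logarithm of the number of classes at step $i+1$ is thus at most $32\Lambda\log(5N)/a_i$. The differences between successive representatives have $\ell^2$ norm at most $\sqrt{\Lambda a_i}$. Each step therefore contributes at most $8\Lambda\sqrt L/\tau$ to $\mathbb EZ_k$. The remainder contributes at most $Na_I/\tau\le1$.

**Conclusion.** By (1), $\sigma_k^2:=\sup_{u\in V_k}\|u\|_2^2/\tau^2\le\Lambda\Delta/\tau^2$. Hence
$$2\,\mathbb EZ_k+2\sigma_k^2\le2+C\Lambda L^4/\Delta\le2+2^{k-3},$$
by the assumption on $n\epsilon$. Gaussian concentration gives $\mathbb Ee^{2Z_k}\le e^{2\mathbb EZ_k+2\sigma_k^2}$, and so $\mathbb EH^2\le\sum_ke^{3-2^{k-3}}<\infty$. ∎

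### C.2. Proof of Lemma 3.3

Let $w=f_{z'}-f_z$. It is symmetric, and satisfies $|w|\le2\delta$ and $\langle w\rangle_\Omega=0$. Summing along the ancestors of a cell $B$ gives
$$|\langle w\rangle_B|\le L\|v(w)\|_\infty.\tag{2}$$

**Item 1.** Let $x\in\Omega$, and let $\ell$ be the tangent plane of $\bar f$ at $x$. By maximality, some cell $B$ of level $0$ meets $S(x,t_0)$. Thus $B\subset S(x,C\eta\delta)$. For $\eta$ small, Theorem 2.2 gives $x\pm32(x'-x)\in S(x,\delta)$ for all $x'\in B$.

The convex functions $f_z-\ell$ and $f_{z'}-\ell$ are bounded by $2\delta$ on $S(x,\delta)$. Each of them therefore varies by at most $\delta/8$ between $x$ and $x'$. With (2), this gives $|w(x)|\le\delta/4+|\langle w\rangle_B|\le\delta/2$.

**Item 2.** The diameter bound is clear. Let $a$ be as in (1), and set $A=La$.

We decompose the identity on $[-2\delta,2\delta]$ into truncations $G$, each with a level $\lambda_G$. The first is the projection onto $[-A,A]$, with level $A$. The others are
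$$G_k^\pm(s)=\pm\min\big((\pm s-2^kA)_+,\,2^kA\big),\qquad\text{with level }2^kA,$$
for those $k\ge0$ with $2^kA\le2\delta$. Since $a\ge4\delta/(NL^2)$, there are $O(L)$ truncations.

For a cell $B=S(x,t_j)$, let $B^+=S(x,Ct_j)$, with $C$ so large that $B^+\supset B\cup B^\uparrow$. These three sets have comparable volumes. By Theorem 2.2, the sets $B^+$ of a given level have bounded overlap, and they lie in a fixed bounded set. With $\mathcal E$ built from $f_z$, define
$$e_{B,G}=\frac{t_j^{1-d/2}}{\lambda_G}\int_{B^+}\mathcal E[G\circ w],\qquad e_B=\sum_Ge_{B,G}.$$
Apply Lemma A.2, and sum over the truncations and the levels. Since $d\ge2$, we get
$$\sum_Be_B\lesssim L^2\delta^{1-d/2}\|z-z'\|.\tag{3}$$

Fix $B$, and let $m$ be a median of $w$ on $B^+$. Then $G(m)$ is a median of $G\circ w$. As $\|f_z-\bar f\|_\infty\le\delta\lesssim t_j$, Lemma A.3 applies on $B^+$ and gives
$$\big\langle|G(w)-G(m)|^2\big\rangle_{B^+}\lesssim\lambda_G\,e_{B,G}.\tag{4}$$
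We now bound
$$o_B:=\langle|w-m|\rangle_{B^+}\le\sum_G\langle|G(w)-G(m)|\rangle_{B^+}.$$

- By (4) and Cauchy–Schwarz, the truncations with $\lambda_G\le4(|m|+A)$ contribute $O\big(\sqrt{(|m|+A)e_B}\big)$.
- Any other truncation is some $G=G_k^\pm$ with $k\ge1$. Let $\tilde G=G_{k-1}^\pm$. Then $G(m)=\tilde G(m)=0$ and $|G|\le4\tilde G^2/\lambda_G$. By (4) for $\tilde G$, its contribution is $O(e_{B,\tilde G})$.

By (2), $|m|\le A+Co_B$. Therefore $o_B\lesssim\sqrt{(A+o_B)e_B}+e_B$, which implies $o_B\lesssim\sqrt{Ae_B}+e_B$.

The coordinate $v_B(w)$ is $O(o_B)$, and it is also at most $A$ in absolute value. Using the first bound if $e_B\le A$ and the second otherwise, we find $v_B(w)^2\lesssim Ae_B$. Summing with (3) proves (1). ∎

## D. Proof of Theorem 5.1

### D.1. Radial Perturbations and the Privacy Term

For $\xi\in[0,1/2]$, let $g_\xi$ equal $1+\xi$ on $\{|y|^d<1/2\}$, $1-\xi$ on $\{1/2<|y|^d<1\}$, and $1$ elsewhere. The increasing radial map $R_\xi$ that pushes Lebesgue measure to $g_\xi$ is given by
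$$R_\xi(x)=(1+\xi)^{-1/d}x\quad\text{if }|x|^d\le\tfrac{1+\xi}2,\qquad|R_\xi(x)|^d=\frac{|x|^d-\xi}{1-\xi}\quad\text{if }\tfrac{1+\xi}2\le|x|^d\le1.$$
It is the identity outside the unit ball.

Take $N\asymp h^{-d}$ disjoint balls $B(c_i,h)$ in $\Omega$. For $\xi\in[0,1/2]^N$, let $q_\xi=g_{\xi_i}((\cdot-c_i)/h)$ on the $i$-th ball and $q_\xi=1$ elsewhere. The map $T_\xi^0$ equal to $c_i+hR_{\xi_i}((\cdot-c_i)/h)$ on the $i$-th ball, and to the identity elsewhere, pushes the uniform law to $q_\xi$. It is the gradient of a convex function $f_\xi^0$, and it is Lipschitz uniformly in $h$ and $\xi$.

Take $p=1$ and $\xi_i\in\{0,\frac12\wedge(1-\frac1M)\}$, so that $q_\xi\in\mathcal M_M$. Flipping one coordinate changes the map on one ball, by order $h^{d+2}$ in squared norm. The two samples can be coupled so that their Hamming distance $d_{\rm ham}$ is binomial with mean $O(nh^d)$.

Any test between them has total error at least $\mathbb P(d_{\rm ham}=0)$. By group privacy, an $\epsilon$-DP test has total error at least $\mathbb Ee^{-\epsilon d_{\rm ham}}\ge e^{-Cn\epsilon h^d}$. Assouad's lemma (see Acharya et al., 2021), with $h^d$ a small multiple of $1/n$ or of $1/(n\epsilon)$, gives
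$$\mathcal R_M(n)\gtrsim n^{-2/d},\qquad\mathcal R_M(n,\epsilon)\gtrsim(n\epsilon)^{-2/d}.$$
It remains to prove $\mathcal R_M(n)\gtrsim n^{-(1+C_d/\log M)/d}$. We may assume that $M$ is large, and then that $n$ is large.

### D.2. An Invisible Displacement

Fix a ball $U$ with closure in the interior of $\Omega$, and a nonnegative $\zeta\in C_c^\infty(U)$ with $\int\zeta=1$. Let $\chi$ be a smooth symmetric function with $\Delta\chi=\partial_1\zeta$ in $\Omega$. For every Lipschitz function $\psi$,
$$\int_\Omega\nabla\chi\cdot\nabla\psi=\int_\Omega\zeta\,\partial_1\psi.\tag{5}$$
Taking $\psi=x_1$ shows that $\chi$ is not constant on $\Omega\setminus\overline U$. Hence there are a cube in $\Omega\setminus\overline U$ and a unit vector $e$ such that $e\cdot\nabla\chi\ge c>0$ on that cube. We place all the balls of Appendix D.1 inside it.

Let $\omega(x)=\operatorname{sign}(e\cdot x)\,\mathbf 1_{|x|^d<1/2}$. For a small $b\in(0,1/2]$, the source density is
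$$p=1+b\sum_i\omega\big((\cdot-c_i)/h\big).$$
Let $f_\xi$ and $T_\xi$ be the potential and the map from $p$ to $q_\xi$. Set
$$\psi_\xi=f_\xi-|\cdot|^2/2,\qquad\mathcal L(\xi)=\int\zeta\,\partial_1\psi_\xi.$$

**Lemma D.1.** *With $c_d>0$, and constants independent of $b$, $h$ and $\xi$,*
$$\mathcal L(\xi)=-c_d\,b\,h^{d+1}\sum_i\big(e\cdot\nabla\chi(c_i)\big)(1+\xi_i)^{-1/d}+O(b^2h+h^2).$$
*Moreover, for $h$ small, $|\nabla\psi_\xi|+|\nabla^2\psi_\xi|\lesssim h$ on any fixed ball $U_1\Subset U$.*

*Proof.* Monotone rearrangement along the lines parallel to $e$ couples $X\sim p$ with a uniform $X^0$ so that $|X-X^0|\le bh$. Lemma A.1, applied to $f_\xi^0$ and the coupling $(X,T_\xi^0(X^0))$, gives $\|T_\xi-T_\xi^0\|_2\lesssim bh$.

Both $T_{\xi\#}p$ and $T^0_{\xi\#}1$ equal $q_\xi$, so
$$\int\big(\chi(T_\xi)-\chi(T_\xi^0)\big)\,p=-\int\chi(T_\xi^0)\,(p-1).$$
We have $|T_\xi^0(x)-x|\le2h$ and $|p-1|\le b$. By Taylor's formula, the left side is
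$$\int\nabla\chi\cdot(T_\xi-T_\xi^0)+O(b^2h+h^2).$$
This integral equals $\mathcal L(\xi)$, by (5) and because $T_\xi^0$ is the identity on $U$.

On the right side, we expand $\chi$ around each $c_i$. We use $\int\omega=0$ and $\int\omega R_{\xi_i}=c_d(1+\xi_i)^{-1/d}e$, which holds because $R_{\xi_i}$ is linear on the support of $\omega$. This proves the first claim.

For the second claim, note that $\|\nabla\psi_\xi\|_2\lesssim h$. By convexity, $T_\xi$ tends uniformly to the identity as $h\to0$. Since $p=q_\xi=1$ on $U$, the function $f_\xi$ solves $\det\nabla^2f_\xi=1$ on a ball between $U_1$ and $U$. There it is uniformly close to $|\cdot|^2/2$, up to a constant. Pogorelov's interior estimates then bound its derivatives of every order on a slightly smaller ball (Figalli, 2017, Chapter 3).

Consequently $\psi_\xi$ solves $\operatorname{tr}(a\nabla^2\psi_\xi)=0$, where $a=\int_0^1\operatorname{cof}(I+s\nabla^2\psi_\xi)\,ds$ is uniformly elliptic and uniformly smooth. Interior linear estimates bound $|\nabla\psi_\xi|+|\nabla^2\psi_\xi|$ on $U_1$ by $C\|\nabla\psi_\xi\|_2$. ∎

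Fix an integer $k\ge1$. Let $\nu_0$ and $\nu_1$ give mass $2^{-k}\binom{k+1}{i}$ to the point $i/(2k+2)$, for even and for odd $i\in\{0,\dots,k+1\}$ respectively. Their difference is a finite difference of order $k+1$, so they share their first $k$ moments. They give different means to $(1+\xi)^{-1/d}$, whose derivative of order $k+1$ does not vanish.

Under the priors $\nu_0^{\otimes N}$ and $\nu_1^{\otimes N}$, the main term of Lemma D.1 has means that differ by at least $c_kbh$. Its standard deviation is $O(h^{1+d/2})$. Fix $b$ so small that the error $O(b^2h)$ is a small fraction of this gap. For $h$ small, we obtain sets $\Xi_0$ and $\Xi_1$, each of probability at least $7/8$ under its prior, such that
$$|\mathcal L(\xi)-\mathcal L(\xi')|\gtrsim h\qquad\text{for all }\xi\in\Xi_0,\ \xi'\in\Xi_1.\tag{6}$$

The two priors cannot be told apart. If every ball contains at most $k$ of the $Y$'s, the likelihood is a polynomial of degree at most $k$ in each $\xi_i$. The two mixture densities therefore coincide on this event. Its complement has probability $O(h^{-d}(nh^d)^{k+1})$. We take
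$$h=c\,n^{-(k+1)/(kd)}\tag{7}$$
with $c$ small, so that the two mixtures are within $1/4$ in total variation.

### D.3. A Steep Map with Bounded Jacobian

Let $K=M^{1/d}/2$, $\mu=K^{-1/(d-1)}$ and $H=\operatorname{diag}(K,\mu,\dots,\mu)$. Then $\det H=1$, and $\mu\le1/4$ since $M$ is large. Let $c_1=1/(32\sqrt d)$ and $c_0=2^{1-d}c_1^d$.

**Lemma D.2.** *For every $j\ge1$ there is $W_j\in C_c^\infty((-1,1)^d)$ such that $\Phi_j=|\cdot|^2/2+W_j$ has the following properties.*

1. *$0\prec\nabla^2\Phi_j\preceq2K^jI$ and $1/M\le\det\nabla^2\Phi_j\le M$.*
2. *$\nabla^2\Phi_j=H^j$ on a union of disjoint axis-parallel boxes, called cores. Their half-sides are at least $(c_1/K)^j$, and their total volume is at least $(c_0/K)^j$.*

*Proof.* Let $a$ be a smooth even function with $a(0)=0$ and $\mu\le a''\le K$, such that $a''=K$ on $[-c_1/K,c_1/K]$ and $a''=\mu$ outside $[-2c_1/K,2c_1/K]$. Set
$$u(x)=\tfrac18+a(x_1)+\tfrac\mu2(x_2^2+\dots+x_d^2).$$
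Then $\frac18\le u\le\frac18+\frac{|x|}{16}+\frac{|x|^2}8$. Thus $u-|x|^2/2$ is at least $1/16$ for $|x|\le1/4$, and at most $-1/16$ for $|x|\ge0.9$.

Let $\varrho$ be smooth, even and convex, with $\varrho(s)=|s|$ for $|s|\ge1/16$. Define the regularized maximum
$$\Phi_1=\tfrac12\big(u+|x|^2/2+\varrho(u-|x|^2/2)\big).$$
Its Hessian is a convex combination of $\nabla^2u$ and $I$, plus a bounded nonnegative rank-one term. Hence $\mu I\preceq\nabla^2\Phi_1\preceq2KI$, which gives item 1. Item 2 holds with the single core $R=[-c_1/K,c_1/K]\times[-c_1,c_1]^{d-1}$.

For the induction, let $\Gamma=c_1K^{-1/2}H^{-1/2}$. Its first diagonal entry is $c_1/K$, and the others lie in $[c_1/K,c_1]$. We can therefore fill a fraction at least $2^{1-d}$ of $R$ with disjoint boxes $x_i+\Gamma(-1,1)^d$. Set
$$W_{j+1}=W_1+\frac{c_1^2}K\sum_iW_j\big(\Gamma^{-1}(\cdot-x_i)\big).$$
On the $i$-th box, $\nabla^2\Phi_{j+1}=H^{1/2}\,\nabla^2\Phi_j(\Gamma^{-1}(\cdot-x_i))\,H^{1/2}$. Elsewhere, $\Phi_{j+1}=\Phi_1$. This proves item 1. The new cores are the images of the old ones under the maps $x_i+\Gamma\,\cdot$, which proves item 2. ∎

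### D.4. Amplifying the Displacement

Fix a ball $U_1$ with $\operatorname{supp}\zeta\Subset U_1\Subset U$. Let $j$ be the largest integer such that
$$C_2h\le(c_0c_1/K)^j,\tag{8}$$
where $C_2$ is large, and let $r=c_0^j$. As $n\to\infty$, we have $j\to\infty$, $r\to0$ and $h/r\to0$.

Tile $\mathbb R^d$ with cubes $\mathcal C_l$ of side $8r$ and centers $z_l$, and keep those that meet $\operatorname{supp}\zeta$. Define
$$w_l=r^2W_j\big((\cdot-z_l)/r\big),\qquad\Phi=|\cdot|^2/2+\sum_lw_l.$$
The diffeomorphism $\nabla\Phi$ preserves each cube $z_l+[-r,r]^d$ and is the identity elsewhere. Let $\tilde q_\xi$ be the density of the push-forward of Lebesgue measure by $\nabla\Phi$ on these cubes, and let $\tilde q_\xi=q_\xi$ elsewhere.

By Lemma D.2, $\tilde q_\xi\in\mathcal M_M$. The modification does not depend on $\xi$ and avoids the balls, so the two mixtures remain within $1/4$ in total variation. Let $\tilde T_\xi$ be the optimal map from $p$ to $\tilde q_\xi$.

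**Lemma D.3.** *Let $s_l=\nabla\psi_\xi(z_l)$ and $I_l=z_l+[-2r,2r]^d$. Then*
$$\sum_l\int_{I_l}|\tilde T_\xi(x)-\nabla\Phi(x+s_l)|^2\,dx\lesssim K^jh^2r^2.$$

*Proof.* We construct an approximate potential. Using a cutoff at scale $r$, modify $\psi_\xi$ inside each $z_l+(-3r,3r)^d$ so that it equals its tangent plane at $z_l$ on $I_l$. By Lemma D.1, the resulting function $\tilde\psi$ satisfies $|\nabla^2\tilde\psi|\lesssim h$ on $U_1$. Set
$$f=|\cdot|^2/2+\tilde\psi+\sum_lw_l(\cdot+s_l).$$
Since $|s_l|\lesssim h\ll r$, the function $w_l(\cdot+s_l)$ is supported in the interior of $I_l$, and $\nabla f=\nabla\Phi(\cdot+s_l)$ on $I_l$.

The function $f$ is strictly convex on $\mathbb R^d$. Indeed, its Hessian is positive on the cubes $\mathcal C_l$, and it equals $f_\xi$ near their boundaries and outside them. Its Hessian is $O(K^j)$ on $U_1$, and $f-|\cdot|^2/2$ is bounded with bounded gradient. Hence $\Theta_f\lesssim K^j$ on every $\mathcal C_l$.

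We next find a density that $\nabla f$ pushes exactly to $\tilde q_\xi$. Two homeomorphisms of $\mathbb R^d$ that agree outside a set give it the same image. Modifying one cube at a time, we get $\nabla f(\mathcal C_l)=T_\xi(\mathcal C_l)$. This set lies within $O(h)$ of $\mathcal C_l$, and it has volume $|\mathcal C_l|$ because $T_\xi$ preserves volume on $U_1$.

The map $\nabla f$ pushes Lebesgue measure on $I_l$ to $\tilde q_\xi$ restricted to $I_l+s_l$. On the image of the shell $A_l=\mathcal C_l\setminus I_l$, we have $\tilde q_\xi=1$. Outside the cubes, $\nabla f=T_\xi$. It follows that $(\nabla f)_\#p'=\tilde q_\xi$, where
$$p'=\det(I+\nabla^2\tilde\psi)=1+O(h)\quad\text{on the shells},\qquad p'=p\quad\text{elsewhere}.$$
Moreover, $\int_{A_l}p'=|\mathcal C_l|-|I_l|=\int_{A_l}p$.

Each shell is a connected Lipschitz domain with Poincaré constant $O(r)$. The Neumann problem on $A_l$ with datum $p'-p$ thus gives a flux of squared $L^2$ norm $O(r^2h^2|A_l|)$. By the Benamou–Brenier formula, there is a coupling of $X\sim p$ and $X'\sim p'$ with $\mathbb E|X-X'|^2\lesssim h^2r^2$, in which either $X=X'$ or both points lie in the same shell.

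The functions $w_l(\cdot+s_l)$ and their gradients vanish on the shells. Therefore
$$F_f(X,\nabla f(X'))=D_f(X|X')\lesssim|X-X'|^2.$$
Lemma A.1, with the coupling $(X,\nabla f(X'))$ of $p$ and $\tilde q_\xi$, concludes. ∎

**Conclusion of the proof.** Let $\xi\in\Xi_0$ and $\xi'\in\Xi_1$, with shifts $s_l$ and $s_l'$. On $\mathcal C_l$, the gradients $\nabla\psi_\xi$ and $\nabla\psi_{\xi'}$ are within $O(hr)$ of these shifts. By (6) and Cauchy–Schwarz,
$$\sum_lr^d\,|(s_l-s_l')_1|^2\gtrsim h^2.$$
By (8), all the shifts have norm at most $\frac r2(c_1/K)^j$. If $x$ lies in the concentric half of a rescaled core, then both $x+s_l$ and $x+s_l'$ lie in that core, so
$$\nabla\Phi(x+s_l)-\nabla\Phi(x+s_l')=H^j(s_l-s_l').$$
Keeping the first coordinate and using the volume of the cores, we get
$$\sum_l\int_{I_l}|\nabla\Phi(\cdot+s_l)-\nabla\Phi(\cdot+s_l')|^2\gtrsim(c_0/K)^jK^{2j}h^2=(c_0K)^jh^2.$$
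The error in Lemma D.3 is $O((c_0^2K)^jh^2)$, which is negligible as $j\to\infty$. By the maximality of $j$ in (8),
$$\|\tilde T_\xi-\tilde T_{\xi'}\|_2^2\gtrsim(c_0K)^jh^2\gtrsim h^{\,2-\frac{\log(c_0K)}{\log(K/(c_0c_1))}}\ge h^{1+C_d/\log M}.\tag{9}$$
The two targets differ only by rearrangements inside balls of radius $h$, so this also proves Remark 5.2.

Any estimator defines a test, which selects the closer of the two families $\{\tilde T_\xi:\xi\in\Xi_0\}$ and $\{\tilde T_\xi:\xi\in\Xi_1\}$. Under the two priors, its error probabilities sum to at least $3/4$. Under one of them, with probability at least $1/4$, the test is wrong while $\xi$ lies in the corresponding set $\Xi_0$ or $\Xi_1$. On that event, the loss is at least a constant times (9).

Taking $k=\lceil\log M\rceil$ in (7) gives $\mathcal R_M(n)\gtrsim n^{-(1+C_d/\log M)/d}$. The source density $p$ is the same under every hypothesis, so the bound also holds when $p$ is known. ∎
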